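\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ino}{\int_\Omega}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness and monotonicity for Grad-Shafranov equations]{The range of uniqueness and monotonicity for\\ Grad-Shafranov type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci, Gu, Jevnikar, Wei and Wu asked whether, for Grad-Shafranov type equations with a general nonlinearity, the boundary value $\al_\lm$ decreases up to the spectral threshold $\lm_*$. We show that the answer is negative, even for the Laplacian and an autonomous nonlinearity. Monotonicity does hold up to the infimum of $\lm_*$ over all admissible nonlinearities, and this infimum is exactly the value at which uniqueness is lost in the class. We also improve the explicit lower bound for it. For the planar model problem with exponent $p$ we prove uniqueness and monotonicity for $\lm\le 8\pi/(p+3)$ on every domain. The previous range was of order $p^{-2}$, and the constant $8\pi$ is sharp.
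\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\om\subset\R^N$, $N\ge2$, be smooth, bounded and connected, with $|\om|=1$. Given $\lm\ge0$, we look for pairs $(\al,\psi)$ such that
\begin{equation}\label{P}
\begin{cases}
\D\psi=g(x,\al+\lm\psi)\quad\text{in }\om,\\
\ino g(x,\al+\lm\psi)=1,\\
\psi=0\quad\text{on }\partial\om.
\end{cases}
\end{equation}
The operator is $\D=-\operatorname{div}(a(x)\nabla\,\cdot\,)$, where $a$ is a symmetric matrix of class $C^2(\ov\om)$ and $a\ge A\,\mathrm{Id}$ with $A>0$. We fix $p\in(1,p_N)$, where $p_2=+\infty$ and $p_N=\frac N{N-2}$ for $N\ge3$. We call $g$ \emph{admissible} if $g$ and $g_z$ are continuous on $\ov\om\times\R$, $g=0$ for $z\le0$, and
\begin{equation}\label{adm}
0<g<zg_z\le pg,\qquad g\le z^p\qquad\text{for }z>0 .
\end{equation}
These are the hypotheses of \cite{BGJWW}. The \emph{model case} is $\D=-\Delta$, $g=z_+^p$. Solutions are bounded weak solutions. They belong to $W^{2,t}(\om)$ for all finite $t$, and are classical if $g$ is H\"older continuous.

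Problem \eqref{P} describes the equilibrium of a confined plasma, and its analysis goes back to Temam \cite{Te} and Berestycki--Brezis \cite{BB}. In the model case, uniqueness and monotonicity along the branch issuing from $\lm=0$ were studied in \cite{BJ1,BJWW1,BJWW2}. General $\D$ and $g$ were treated by Bartolucci, Gu, Jevnikar, Wei and Wu \cite{BGJWW}, whose result we now recall.

Let $\E(\phi,\xi)=\ino a\nabla\phi\cdot\nabla\xi$ and $\E(\phi)=\E(\phi,\phi)$. For a continuous weight $W\ge0$, $W\not\equiv0$, set
\[
\kappa(W)=\inf_{\phi\in H^1_0(\om)\setminus\{0\}}\frac{\E(\phi)}{\min_{c\in\R}\ino W(\phi-c)^2}.
\]
To a solution of \eqref{P} we associate its energy $E=\frac12\E(\psi)$ and the functions
\[
v=\al+\lm\psi,\qquad \rho=g(x,v),\qquad V=g_z(x,v),\qquad U=\rho/v ,
\]
with $U=0$ where $v\le0$. They are continuous, and $U\le V\le pU$. The first eigenvalue of the linearized constrained problem is $\sigma_1=\kappa(V)-\lm$. Let
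\[
\lm_*(g)=\sup\{\mu>0:\ \sigma_1>0\text{ for all solutions with }0\le\lm<\mu\},
\]
and let $\Lambda(\om,t)=\inf_{\phi\in H^1_0(\om)\setminus\{0\}}\|\nabla\phi\|_2^2/\|\phi\|_t^2$.

\begin{thmA}[{\cite[Theorem 1.1]{BGJWW}}]
One has $\lm_*(g)>\frac Ap\Lambda(\om,2p)$. For $\lm<\lm_*(g)$ the solution $(\al_\lm,\psi_\lm)$ is unique and $dE_\lm/d\lm>0$. For $\lm\le\frac Ap\Lambda(\om,2p)$ also $d\al_\lm/d\lm<0$.
\end{thmA}

It is posed in \cite{BGJWW} as an open problem whether $\al_\lm$ decreases on the whole of $[0,\lm_*(g))$. As recalled there, Bartolucci, Jevnikar, Wei and Wu had proved this in the model case, see \cite{BJWW1,BJWW2}. Our answer involves two further thresholds.

\medskip
\noindent{\bf Definition.} \emph{Let $\ov\sigma_1=\kappa(pU)-\lm$, and define $\ov\lm(g)$ like $\lm_*(g)$, with $\ov\sigma_1$ in place of $\sigma_1$. The uniform threshold of $(\om,\D,p)$ is}
\[
\lm_u=\inf\{\lm_*(g):\ g\text{ admissible}\}.
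\]

We also need a Sobolev constant modulo additive constants,
\[
\widehat\Lambda=\widehat\Lambda(\om,\D,2p)=\inf_{\phi\in H^1_0(\om)\setminus\{0\}}\frac{\E(\phi)}{\min_{c\in\R}\|\phi-c\|_{2p}^2}.
\]
For $\D=-\Delta$ and $p=1$ this is the eigenvalue studied by Greco and Lucia \cite{GL}.

\begin{theorem}\label{main}
Let $N\ge2$ and $p\in(1,p_N)$.
\begin{itemize}
\item[1.] \emph{(Spectral estimate):} For every admissible $g$,
\[
\lm_*(g)\ \ge\ \ov\lm(g)\ \ge\ \lm_u\ \ge\ \frac1p\widehat\Lambda\ >\ \frac Ap\Lambda(\om,2p).
\]
The factor $\frac1p$ in front of $\widehat\Lambda$ cannot be replaced by a larger constant depending only on $N$ and $p$.
\item[2.] \emph{(Uniqueness):} If $\lm<\lm_u$, then \eqref{P} has exactly one solution for every admissible $g$. If $\lm>\lm_u$, it has at least two solutions for some admissible $g$.
\item[3.] \emph{(Qualitative behavior):} For every admissible $g$ and every $\lm<\ov\lm(g)$, in particular for every $\lm<\lm_u$,
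\[
\frac{dE_\lm}{d\lm}>0\qquad\text{and}\qquad\frac{d\al_\lm}{d\lm}<0 .
\]
\end{itemize}
\end{theorem}

Thus $\al_\lm$ decreases on every interval $[0,\lm_0)$ on which uniqueness holds for the whole class \eqref{adm}. For $g=f(x)z_+^p$ we have $\ov\lm(g)=\lm_*(g)$, so part 3 includes the known monotonicity in the model case. Uniqueness below $\lm_u$ and the monotonicity of $E_\lm$ already follow from Theorem A.

For an individual $g$, one cannot replace $\ov\lm(g)$ by $\lm_*(g)$ in part 3. This settles the problem of \cite{BGJWW}.

\begin{theorem}\label{counter}
Let $N\ge2$, $p\in(1,p_N)$ and $\D=-\Delta$. There are a smooth bounded connected $\om$ with $|\om|=1$ and an admissible $g=g(z)$, independent of $x$, such that $d\al_\lm/d\lm>0$ at some $\lm\in(0,\lm_*(g))$.
\end{theorem}

In the plane $\frac1p\Lambda(\om,2p)\sim4\pi e/p^2$ as $p\to\infty$, by \cite{RW}. For autonomous nonlinearities we gain a factor of order $p$.

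\begin{theorem}\label{plane}
Let $N=2$ and $p>1$.
\begin{itemize}
\item[1.] For every $\D$ and every admissible $g=g(z)$ one has $\ov\lm(g)>\dfrac{4\pi A}{p+1}$.
\item[2.] In the model case $\lm_*=\ov\lm>\dfrac{8\pi}{p+3}$.
\item[3.] In the model case on an annulus, $p\lm_*\to8\pi$ as $p\to\infty$.
\end{itemize}
\end{theorem}

Part 2 is a counterpart for the plasma problem of the uniqueness theorem for the mean field equation due to Suzuki \cite{Su} and, on multiply connected domains, to Bartolucci and Lin \cite{BL}. We do not know whether $p+3$ can be replaced by $p$, nor whether $4\pi$ is optimal in part 1.

The monotonicity of $\al_\lm$ is obtained by comparing the inverse of the linearized operator with the inverses for the weights $U$ and $pU$. For these two weights, $v$ is an explicit solution of a linear problem. The counterexample lives on a dumbbell, a geometry used by Schaeffer \cite{Sc} to prove non-uniqueness for $p=1$. Theorem \ref{plane} starts from the level set inequality of \cite{BJ2,BGJWW}. For part 2 we use it to place above $\lm V$ a conformal metric to which the Alexandrov--Bol inequality applies.

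Section \ref{s2} contains the spectral tools. Theorems \ref{main}, \ref{counter} and \ref{plane} are proved in sections \ref{s3}, \ref{s4} and \ref{s5}. The example showing that $\frac1p$ is optimal is in the appendix.

\section{\bf Spectral set up}\label{s2}

We write $G$ for the Dirichlet Green operator of $\D$. Let $H=H^1_0(\om)\oplus\R$, and let $\delta(\phi)$ be the boundary value of $\phi\in H$. For $\lm>0$ put
\[
Q_W(\phi,\xi)=\E(\phi,\xi)-\lm\ino W\phi\xi,\qquad H_W=\Big\{\phi\in H:\ino W\phi=0\Big\},
\]
and $Q_W(\phi)=Q_W(\phi,\phi)$. The number $\kappa(W)$ is nonincreasing in $W$ and continuous under uniform convergence. It is attained, and subtracting the weighted mean from an extremal gives
\begin{equation}\label{eig}
\phi\in H_W\setminus\{0\},\qquad \D\phi=\kappa(W)W\phi .
\end{equation}
The splitting $H=\R\oplus H_W$ is $Q_W$-orthogonal. The form $Q_W$ is negative on $\R$, and
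\begin{equation}\label{hyper}
Q_W\ge\big(1-\lm/\kappa(W)\big)\,\E\qquad\text{on the hyperplane }H_W .
\end{equation}

Suppose that $\kappa(V)>\lm>0$. Then for each $f\in H^*$ there is a unique $Rf\in H$ with $Q_V(Rf,\cdot)=f$, and $P(f_1,f_2)=f_1(Rf_2)$ is a symmetric bilinear form. The next lemma is a version of the known fact that inversion reverses the order of symmetric forms of equal index.

\begin{lemma}\label{comp}
Let $\kappa(V)>\lm>0$, $\xi\in H$ and $f=Q_W(\xi,\cdot)$.
\begin{itemize}
\item[(i)] If $W\ge V$ and $\kappa(W)\ge\lm$, then $P(f,f)\le f(\xi)$.
\item[(ii)] If $0\le W\le V$, then $P(f,f)\ge f(\xi)$. The inequality is strict if $W\equiv0$ and $\xi$ is not constant on $\{V>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the squares, we find for every $\phi\in H$
\[
P(f,f)-f(\xi)=Q_V(\phi-Rf)-Q_W(\phi-\xi)+\lm\ino(V-W)\phi^2 .
\]
For (i), take $\phi=Rf+c$, with $c\in\R$ such that $\phi-\xi\in H_W$. All three terms, with their signs, are then nonpositive. For (ii), take $\phi=\xi+c$ with $\phi-Rf\in H_V$. All three terms are then nonnegative, and the last is positive in the stated case.
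\end{proof}

The following facts are in \cite[Lemma 3.3 and Proposition 3.4]{BGJWW}. We recall the argument in our class of solutions.

\begin{lemma}\label{branch}
The solutions $(\lm,\al,\psi)$ with $\lm$ in a compact interval form a compact subset of $\R^2\times C(\ov\om)$. For $\lm<\lm_*(g)$ there is exactly one solution, and it is $C^1$ in $\lm$.
\end{lemma}

\begin{proof}
Since $\psi\ge0$ and $g\ge cz$ for $z\ge1$, the constraint bounds $\al$ from above. It also bounds $\psi$ in $L^t$ for $t<p_N$. As $p<p_N$, a bootstrap bounds $\psi$ in every $W^{2,t}$, and $\al>-\lm\|\psi\|_\infty$. This gives compactness.

The map $(\lm,\al,\psi)\mapsto(\ino\rho-1,\psi-G\rho)$ is $C^1$ on $\R^2\times C(\ov\om)$. Its differential in $(\al,\psi)$ is Fredholm of index zero, and injective at solutions with $\sigma_1>0$. So the number of solutions is locally constant on $[0,\lm_*(g))$, and it is one at $\lm=0$.
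\end{proof}

By compactness, if $\sigma_1>0$ for all solutions with $\lm\le\lm_0$, then $\lm_*(g)>\lm_0$. The same holds for $\ov\sigma_1$ and $\ov\lm(g)$.

We finally need a variational principle of the kind used in \cite{Te,BB}. With $\mathcal G(x,z)=\int_0^zg(x,s)\,ds$, let
\begin{equation}\label{J}
J(\psi)=\frac\lm2\E(\psi)+\max_{\al\in\R}\Big(\al-\ino\mathcal G(x,\al+\lm\psi)\Big),\qquad\psi\in H^1_0(\om).
\end{equation}
The maximum is attained at the unique $\al(\psi)$ which satisfies the constraint in \eqref{P}.

\begin{lemma}\label{var}
For $\lm>0$ the functional $J$ has a minimizer $\psi$, and $(\al(\psi),\psi)$ is a solution with $\sigma_1\ge0$.
\end{lemma}

\begin{proof}
The second term of $J$ is a supremum of weakly continuous functionals, so $J$ is weakly lower semicontinuous. Fix $r\in(2p,2p_N)$. For $t>0$ we have $\mathcal G(x,\lm\psi-t)\le t^{p+1-r}|\lm\psi|^r$. Choosing $\al=-t$ with $t=\|\lm\psi\|_r^{r/(r-p)}$ gives $J(\psi)\ge\frac\lm2\E(\psi)-2t$. Since $\frac r{r-p}<2$, $J$ is coercive and has a minimizer $\psi$.

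For $\phi\in C_c^\infty(\om)$, the function $t\mapsto\al(\psi+t\phi)$ is $C^1$, with derivative $-\lm\ino V\phi/\ino V$ at $0$. Hence the first two derivatives of $J(\psi+t\phi)$ at $0$ are
\[
\lm\Big(\E(\psi,\phi)-\ino\rho\phi\Big)\qquad\text{and}\qquad\lm\Big(\E(\phi)-\lm\min_c\ino V(\phi-c)^2\Big).
\]
So $\psi$ is a weak solution, bounded because the growth is subcritical, and $\sigma_1\ge0$.
\end{proof}

\section{\bf Bifurcation diagram}\label{s3}

\subsection{\bf Spectral estimate}

\begin{proposition}\label{spec}
Every solution satisfies $\sigma_1\ge\ov\sigma_1\ge\frac1p\widehat\Lambda-\lm$. Moreover $\widehat\Lambda>A\Lambda(\om,2p)$.
\end{proposition}

\begin{proof}
By \eqref{adm}, $V\le pU\le p\rho^{1-1/p}$. H\"older's inequality and $\ino\rho=1$ give $\ino pU(\phi-c)^2\le p\|\phi-c\|_{2p}^2$ for every $c$. This proves the first claim.

Clearly $\widehat\Lambda\ge A\Lambda(\om,2p)$, and $\widehat\Lambda$ is attained at some $\phi$ by compactness of the embedding. If equality held, $\phi$ would be an extremal for $\Lambda(\om,2p)$, hence of one sign. Also $c=0$ would minimize $\|\phi-c\|_{2p}$, that is, $\ino|\phi|^{2p-2}\phi=0$. These two properties are incompatible.
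\end{proof}

\subsection{\bf Uniqueness of solutions}

We show that a solution with $\ov\sigma_1\le0$ can be turned into a strictly unstable solution for another admissible nonlinearity.

\begin{proposition}\label{pert}
Suppose that, for some admissible $g$, problem \eqref{P} with parameter $\mu$ has a solution with $\ov\sigma_1\le0$. Then for every $\lm>\mu$ there is an admissible $\tilde g$ for which \eqref{P} with parameter $\lm$ has a solution with $\sigma_1<0$.
\end{proposition}

\begin{proof}
Note that $\mu>0$. Let $\om_+=\{x\in\om:v>0\}$. For $\xi\in C_c^\infty(\om_+)$ and small $t$, put
\[
v_t=v+t\mu\xi,\qquad\rho_t=\rho+t\D\xi .
\]
Both are positive in $\om_+$. Let $U_t=\rho_t/v_t$ in $\om_+$ and $U_t=U$ elsewhere.

\smallskip
\emph{Step 1: one can choose $\xi$ so that $\kappa(pU_t)<\mu$ for all small $t>0$.}
If $\ov\sigma_1<0$, take $\xi=0$. Let then $\kappa(pU)=\mu$.

The set $\om_+$ is connected. Indeed, if $\al\ge0$ it is $\om$. If $\al<0$, each component $\omega$ gives a function $v\chi_\omega\in H^1_0(\om)$ with
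\[
\E(v\chi_\omega)-\mu\int_\omega pUv^2=-\mu(p-1)\int_\omega\rho v<0 .
\]
Two components would give a plane on which this form is negative definite, against \eqref{hyper}.

Take $\phi$ as in \eqref{eig} for $W=pU$, and let $\zeta=\phi/v\in C^1(\om_+)$. Since $\ino U\phi=0<\ino U\phi^2$, the function $\zeta$ changes sign. In $\om_+$ we have
\begin{align*}
\D(\phi^2/v)&=2\zeta\D\phi-\zeta^2\D v-2v\,a\nabla\zeta\cdot\nabla\zeta\\
&=(2p-1)\mu\rho\zeta^2-2v\,a\nabla\zeta\cdot\nabla\zeta .
\end{align*}
Using $\ino U\phi=0$ again, we get
\begin{align*}
\frac d{dt}\Big|_{t=0}\min_c\ino U_t(\phi-c)^2&=\int_{\om_+}\Big(\frac{\D\xi}v-\frac{\mu\rho\xi}{v^2}\Big)\phi^2\\
&=2\int_{\om_+}\xi\,\big((p-1)\mu\rho\zeta^2-v\,a\nabla\zeta\cdot\nabla\zeta\big).
\end{align*}
If the last bracket vanished identically, then $|\nabla\zeta|\le C|\zeta|$ in $\om_+$. As $\zeta$ has a zero, Gronwall's lemma along paths would give $\zeta\equiv0$, which is false. So the derivative is positive for some $\xi$, and Step 1 follows.

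\smallskip
\emph{Step 2.} Let $r=\lm/\mu>1$, and fix $t>0$ so small that also $\rho_t\le(rv_t)^p$ in $\om_+$. Choose $\chi\in C_c^\infty(\om_+)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\xi$. If $\chi=1$ on a large enough set, then $\kappa(\chi pU_t)<\mu$, by dominated convergence for a fixed test function. Define
\[
\tilde g(x,z)=\chi\,\frac{\rho_t}{(rv_t)^p}\,z_+^p+(1-\chi)\,g(x,z/r).
\]
Conditions \eqref{adm} are preserved by convex combinations, so $\tilde g$ is admissible. We have $r\al+\lm(\psi+t\xi)=rv_t$, $\tilde g(x,rv_t)=\rho_t$ and $\ino\rho_t=1$. Hence $(r\al,\psi+t\xi)$ is a solution for $(\tilde g,\lm)$. Its weight satisfies $\tilde g_z(x,rv_t)\ge\chi pU_t/r$, so $\sigma_1\le r\kappa(\chi pU_t)-\lm<0$.
\end{proof}

\subsection{\bf Qualitative behavior}

Dots denote derivatives in $\lm$ along the branch.

\begin{proposition}\label{mono}
If $\lm<\lm_*(g)$ and $\ov\sigma_1\ge0$, then $\dot E>0$ and $\dot\al<0$.
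\end{proposition}

\begin{proof}
Differentiating \eqref{P} gives
\[
\D\dot\psi=V\dot v,\qquad\D\dot v=\lm V\dot v+\rho,\qquad\ino V\dot v=0 .
\]
If $\lm=0$, then $\dot v=\dot\al+\psi$, so $\dot\al<0$ and $\dot E=\ino V\dot v^2>0$. Let $\lm>0$, and define on $H$
\[
\ell(\phi)=\E(\psi,\phi)=\ino\rho\phi-\delta(\phi).
\]
The equations for $\dot v$ say that $\dot v=R\ell$. Therefore
\[
P(\ell,\delta)=\dot\al,\qquad P(\ell,\ell)=\E(\psi,\psi+\lm\dot\psi)=2E+\lm\dot E .
\]
The function $\psi$ is not constant on $\{V>0\}$, because $\D\psi>0$ there. Lemma \ref{comp}(ii) with $W=0$ and $\xi=\psi$ gives $P(\ell,\ell)>2E$, that is, $\dot E>0$.

Let $\beta=P(\delta,\delta)$. Since $Uv=\rho$, for every constant $q$ we have
\[
Q_{qU}(-v/\lm,\cdot)=(q-1)\ell+q\delta .
\]
Moreover $\ell(v)=2\lm E$ and $\delta(v)=\al$. We apply Lemma \ref{comp} with $\xi=-v/\lm$, using (ii) for $q=1$ and (i) for $q=p$. This yields $\beta\ge-\al/\lm$ and
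\[
(p-1)^2P(\ell,\ell)+2p(p-1)\dot\al+p^2\beta\le-2(p-1)E-p\al/\lm .
\]
Inserting $P(\ell,\ell)>2E$ and $-\al/\lm\le\beta$, we obtain
\[
\dot\al<-E-\beta/2 .
\]
This proves the claim if $\beta\ge0$.

If $\beta<0$, the maximum principle is available, as in \cite{BGJWW}. Indeed, $h=R\delta/\beta$ satisfies $\delta(h)=1$ and $Q_V(h)=1/\beta<0$, and it is $Q_V$-orthogonal to $H^1_0(\om)$. By \eqref{hyper} there is no plane on which $Q_V\le0$, so $Q_V>0$ on $H^1_0(\om)\setminus\{0\}$. Now $h-1\in H^1_0(\om)$ and
\[
Q_V(h-1,\phi)=\lm\ino V\phi\qquad\text{for all }\phi\in H^1_0(\om).
\]
In particular $h\not\equiv1$. Testing with $(h-1)_-$ gives $h\ge1$, and testing with $h-1$ gives $\ino V(h-1)>0$. Since $\rho>0$ wherever $V>0$, we conclude that $\dot\al=\beta\,\ell(h)=\beta\ino\rho(h-1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{spec} gives $\lm_*(g)\ge\ov\lm(g)$ and $\lm_u\ge\frac1p\widehat\Lambda>\frac Ap\Lambda(\om,2p)$.

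Let $\lm>\ov\lm(g)$. By Proposition \ref{pert}, some admissible $\tilde g$ has a solution with $\sigma_1<0$ at $\lm$. Hence $\lm_u\le\lm_*(\tilde g)\le\lm$, which proves $\ov\lm(g)\ge\lm_u$. By Lemma \ref{var}, the same problem has a second solution. Since every $\lm>\lm_u$ exceeds some $\lm_*(g)\ge\ov\lm(g)$, this and Lemma \ref{branch} prove part 2.

Part 3 follows from Proposition \ref{mono}. The optimality of $\frac1p$ is proved in the appendix.
\end{proof}

\section{\bf Failure of monotonicity}\label{s4}

We take two almost equal balls joined by a thin tube, and a nonlinearity close to $z_++\eps\theta(z)$. For $\lm$ near the first eigenvalue of the balls, the problem reduces to a scalar equation for the mass $m$ in the first ball.

\subsection{\bf The reduced problem}

Let $B$ be a ball with first Dirichlet eigenvalue $1$. Let $\varphi$ be its first eigenfunction with $\int_B\varphi=1$, and let $k=\int_B\varphi^2$. Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. For $\eta>0$ define
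\begin{gather*}
\theta(z)=z\,\vartheta(z/\eta),\qquad\Theta(m)=\int_B\theta(m\varphi)\varphi,\\
S(m)=\Theta'(m)+\Theta'(1-m),\qquad n(m)=m\Theta'(m)-\Theta(m).
\end{gather*}
Let $m_1\in[0,\frac12]$ be a maximum point of $S$ on $[0,1]$, and let $m_2=1-m_1$.

\begin{lemma}\label{eta}
If $\eta$ is small, then $0<m_1<m_2$ and $n(m_1)>n(m_2)$.
\end{lemma}

\begin{proof}
We have $\Theta(m)=\eta\Theta_1(m/\eta)$, where $\Theta_1(t)=t\int_B\vartheta(t\varphi)\varphi^2$. For $t>0$,
\[
-4|B|/t\le\Theta_1(t)-kt<0,\qquad\Theta_1'(t)=k+O(t^{-2}).
\]
Since $\Theta_1-kt$ is negative and tends to $0$, we get $\max\Theta_1'=k+2d$ for some $d>0$. On $[\frac12,1]$ we have $\Theta'=k+O(\eta^2)$ and $n=O(\eta^2)$. So, for small $\eta$, the maximality of $S(m_1)$ forces $\Theta'(m_1)\ge k+d$. In particular $m_1\ge\eta/\max\varphi$. As $\Theta(m_1)\le km_1$, we obtain $n(m_1)\ge d\eta/\max\varphi>n(m_2)$, and thus also $m_1\ne m_2$.
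\end{proof}

Fix such an $\eta$, and set
\begin{gather*}
F_i(m,\tau)=(\beta_i-\tau)km-\Theta(m),\quad i=1,2,\\
D(m,\tau)=F_1(m,\tau)-F_2(1-m,\tau).
\end{gather*}
Given $\gamma>0$, we determine $\beta_1,\beta_2$ by the nonsingular linear system
\begin{equation}\label{beta}
k(\beta_1+\beta_2)=\max S+\gamma,\qquad D(m_1,0)=0 .
\end{equation}
Then $\partial_mD\ge\gamma$ for $m\in[0,1]$ and $\tau\le0$. For $\tau\le0$ near $0$, the function $D(\cdot,\tau)$ has a unique zero $m(\tau)\in(0,1)$, and $m(0)=m_1$. Let $b(\tau)=F_1(m(\tau),\tau)$ and $d_i=\partial_mF_i(m_i,0)$. We have
\begin{gather*}
d_1+d_2=\gamma,\qquad m_id_i=b(0)-n(m_i),\\
b'(0)=d_1m'(0)-km_1=-d_2m'(0)-km_2 .
\end{gather*}
Eliminating $d_1$, $d_2$ and $m'(0)$ gives
\[
b'(0)=k\Big(\frac{(m_2-m_1)\big(n(m_1)-n(m_2)\big)}\gamma-m_1^2-m_2^2\Big).
\]
By Lemma \ref{eta} we can fix $\gamma$ so that $b'(0)>0$. We then fix $\tau_1<0$ such that
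\begin{equation}\label{tau}
m(\tau_1)\in(0,1),\qquad b(\tau_1)<b(0).
\end{equation}

\subsection{\bf The domain and the nonlinearity}

Let $B_1,B_2$ be translates of $B$ with disjoint closures. Let $B_i^\eps$ be the ball concentric with $B_i$ whose first eigenvalue is $1+\eps\beta_i$. Let $\varphi_i$ and $\varphi_i^\eps$ be the first eigenfunctions of integral one. Eigenfunctions and Green operators are extended by zero, and $G_\eps^\circ$ is the Green operator of $B_1^\eps\cup B_2^\eps$.

Consider smooth connected neighborhoods shrinking to the union of $\ov{B_1^\eps}$, $\ov{B_2^\eps}$ and a segment joining them. An $H^1$ function which vanishes a.e. outside this union belongs to $H^1_0(B_1^\eps\cup B_2^\eps)$. By Rellich's theorem, the Green operators of the neighborhoods therefore converge to $G_\eps^\circ$ in norm. We choose one of them, $\om_\eps$, contained in a fixed ball, whose Green operator satisfies
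\begin{equation}\label{Geps}
\|G_\eps-G_\eps^\circ\|_{L^2\to L^2}\le\eps^2 .
\end{equation}

Next let
\[
h(z)=\int_0^{z_+}\min(s,1)^{p-1}ds,\qquad g_\eps(z)=\eps^2h(z/\eps^2)\big(1+\eps\vartheta(z/\eta)\big).
\]
We have $1<zh'/h\le p$ for $z>0$, and $zh'/h\to1$ at infinity. Treating $z\le\eta$ and $z\ge\eta$ separately, we see that for small $\eps$ the function $g_\eps$ satisfies \eqref{adm}, with $g_\eps\le C_\eps z^p$ in place of $g\le z^p$. Uniformly in $z\in\R$,
\begin{equation}\label{geps}
g_\eps(z)=z_++\eps\theta(z)+O(\eps^2),\qquad g_\eps(z)\le2z_+,\qquad g_\eps'(z)\le1+\eps\theta'(z).
\end{equation}
We study \eqref{P} for $(\om_\eps,-\Delta,g_\eps)$, and restore the normalizations at the end.

\begin{lemma}\label{limit}
Let $\eps\to0$ and $\lm=1+\eps\tau_\eps$, with $0\ge\tau_\eps\to\tau\in\R$. Let $(\al,\psi)$ be any corresponding solutions. Along a subsequence, $\al\to0$ and $\lm\psi\to m\varphi_1+(1-m)\varphi_2$ in $L^2$, for some $m\in[0,1]$. If $\tau\in\{\tau_1,0\}$, then $\al/\eps\to b(\tau)$.
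\end{lemma}

\begin{proof}
Let $u=\lm\psi$, and extend $u$ and $\rho$ by zero. The constraint gives $\al\le C$, so $\rho\le C(1+u)$. The kernel of $G_\eps$ is bounded by a fixed integrable function of $x-y$. Splitting that function into a part of small $L^1$ norm and an $L^2$ part, we get $\|u\|_2\le s\|\rho\|_2+C_s\|\rho\|_1$ for every $s>0$. Hence $\rho$ is bounded in $L^2$ and $u$ in $H^1$. Along a subsequence $u\to u_0$ in $L^2$ and a.e. By \eqref{Geps}, $u_0=0$ outside $B_1\cup B_2$.

By \eqref{Geps} again, $\int u\varphi_i^\eps=\frac{1+\eps\tau_\eps}{1+\eps\beta_i}\int\rho\varphi_i^\eps+O(\eps^2)$. On $B_i^\eps$ we have $u=v_+-\max(\al,-u)$, so \eqref{geps} gives
\begin{equation}\label{test}
\int\max(\al,-u)\varphi_i^\eps=\eps\Big((\beta_i-\tau_\eps)\int\rho\varphi_i^\eps-\int\theta(v)\varphi_i^\eps\Big)+O(\eps^2).
\end{equation}
The right side is $O(\eps)$. If $\al\ge0$, the left side is $\al$. If $\al\le-c<0$ along a subsequence, then \eqref{test} forces $u_0=0$, which contradicts $1=\int\rho\le2\int u$. Thus $\al\to0$. It follows that $\rho\to u_0$ in $L^2$, that $\int u_0=1$, and that $-\Delta u_0=u_0$ in each $B_i$ with zero boundary values. So $u_0=m\varphi_1+(1-m)\varphi_2$ with $m\in[0,1]$.

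The left side of \eqref{test} equals $t_i\al$ with $t_i\in[0,1]$. Here $t_i=1$ if $\al\ge0$, and $t_i\to1$ if $u_0>0$ in $B_i$. Dividing by $\eps$,
\[
t_1\al/\eps\to F_1(m,\tau),\qquad t_2\al/\eps\to F_2(1-m,\tau).
\]
Let $\tau\in\{\tau_1,0\}$. If $m=0$, then $\al/\eps\to F_2(1,\tau)=-D(0,\tau)>0$. Hence $t_1=1$ and $\al/\eps\to F_1(0,\tau)=0$, a contradiction. The case $m=1$ is excluded in the same way, since $F_1(1,\tau)=D(1,\tau)>0$. So $t_1,t_2\to1$ and $D(m,\tau)=0$. Therefore $m=m(\tau)$ and $\al/\eps\to b(\tau)$.
\end{proof}

\begin{lemma}\label{stable}
For small $\eps$, every solution with $\lm\le1$ has $\sigma_1>0$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $\eps\to0$, the weight $W=1+\eps\theta'(v)\ge V$ satisfies $\kappa(W)\le\lm\le1$. Take $\phi$ as in \eqref{eig}, normalized so that $\zeta=W\phi$ has $\|\zeta\|_2=1$. Then $\int\zeta=0$ and $\phi=\delta(\phi)+\kappa(W)G_\eps\zeta$. Hence
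\[
1-\eps\int\theta'(v)\zeta^2\le\int\frac{\zeta^2}W=\int\zeta\phi\le\lm\int\zeta G_\eps\zeta .
\]
Decompose $\zeta=\sum_ic_i\varphi_i^\eps/\|\varphi_i^\eps\|_2+\zeta^\perp$ orthogonally. By \eqref{Geps} and the spectral gap of the ball, there is a fixed $s>0$ such that
\[
\int\zeta G_\eps\zeta\le1-\eps(\beta_1c_1^2+\beta_2c_2^2)-s\|\zeta^\perp\|_2^2+O(\eps^2).
\]
Since $\theta'$ is bounded, these two inequalities give $\lm\ge1-C\eps$. So Lemma \ref{limit} applies along a subsequence. Using $\lm\le1$, they also give
\[
\beta_1c_1^2+\beta_2c_2^2+\frac s\eps\|\zeta^\perp\|_2^2\le\int\theta'(v)\zeta^2+O(\eps).
\]
Thus $\zeta^\perp\to0$, and then $\int\zeta=0$ yields $c_i^2\to\frac12$. So $\zeta^2\to(\varphi_1^2+\varphi_2^2)/(2k)$ in $L^1$. In the limit we find $k(\beta_1+\beta_2)\le S(m)$, against \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $\eps$ small. By Lemma \ref{stable} and compactness, $\lm_*(g_\eps)>1$. By Lemma \ref{limit} and \eqref{tau}, $\al_{1+\eps\tau_1}<\al_1$. So $d\al_\lm/d\lm>0$ at some $\lm\in(1+\eps\tau_1,1)$.

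Finally let $r^N=|\om_\eps|$, $\om=r^{-1}\om_\eps$ and $g(z)=r^Ng_\eps(z/M)$. Then $|\om|=1$, and $g$ is admissible for large $M$. The map
\[
(\lm,\al,\psi)\mapsto\big(Mr^{2-N}\lm,\ M\al,\ r^{N-2}\psi(r\,\cdot)\big)
\]
is a bijection between the solutions of the two problems. It preserves the signs of $\sigma_1$ and of $d\al_\lm/d\lm$.
\end{proof}

\section{\bf Planar domains}\label{s5}

In this section $N=2$, $g=g(z)$ and $\lm>0$. For a solution we put $L=\max v$ and
\[
\mu(t)=|\{v>t\}|,\qquad m(t)=\int_{\{v>t\}}\rho,\qquad I(t)=\int_{\{v>t\}}\rho v .
\]
In $\{v>0\}$ we have $\D v>0$, so the critical set of $v$ has measure zero there. By the co-area formula, these functions are locally absolutely continuous for $t>0$, with $m'=g\mu'$ and $I'=tg\mu'$. The first half of the next proof follows \cite{BJ2} and \cite[Proposition 4.1]{BGJWW}.

\begin{lemma}\label{level}
Let $\frac{(p+1)\lm}{8\pi A}\le\theta<1$. Then $\al>0$, and for a.e. $t\in(\al,L)$
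\begin{equation}\label{lev}
g(t)\mu\ge m(1-\theta m),\qquad\frac d{dt}\log(1-\theta m)\ge\frac{p+1}{2t}.
\end{equation}
\end{lemma}

\begin{proof}
For a.e. $t\in(\al_+,L)$, the divergence theorem gives $\lm m\ge A\int_{\{v=t\}}|\nabla v|$. The Cauchy--Schwarz and isoperimetric inequalities then give $-\lm m\mu'\ge4\pi A\mu$. Hence
\begin{equation}\label{iso}
-2\theta mm'\ge(p+1)g\mu .
\end{equation}
As $(tg)'\le(p+1)g$, the function $\theta m^2-I+tg\mu$ is nonincreasing. It vanishes at $L$, so $tg\mu\ge I-\theta m^2$.

Now $I/m$ is the mean of $v$ on $\{v>t\}$ with respect to $\rho\,dx$. Therefore $I/m\ge t$, and also
\[
I/m\ge\ino\rho v\ge\ino\rho^{1+1/p}\ge1 .
\]
It follows that
\[
tg\mu\ge I(1-\theta m)\ge\max(t,1)\,m(1-\theta m).
\]
This gives the first inequality in \eqref{lev} and, together with \eqref{iso}, the second. Letting $t\downarrow\al_+$ in the first, we get $g(\al_+)\ge1-\theta$. So $\al>0$.
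\end{proof}

The next lemma follows from the symmetrization method of Bandle \cite{Ba} and Suzuki \cite{Su}.

\begin{lemma}\label{bol}
Let $\D=-\Delta$ and let $W\in C^2(\ov\om)$ be positive, with $W=\min W$ on $\partial\om$. If $-\Delta\log W\le W$ and $\ino W<8\pi$, then $\kappa(W)>1$.
\end{lemma}

\begin{proof}
The hypotheses persist for $(1+\eps)W$ with $\eps>0$ small, so it is enough to prove $\kappa(W)\ge1$. Under these hypotheses, the Alexandrov--Bol inequality
\[
\Big(\int_{\partial\omega}W^{1/2}\Big)^2\ge\frac12\Big(\int_\omega W\Big)\Big(8\pi-\int_\omega W\Big)
\]
holds for every smooth open $\omega\Subset\om$, whatever the topology of $\om$. See \cite[Propositions 2.1 and 3.1]{BCJL}, and also \cite{BL}. Caps of the round sphere $\mathbb S$ of area $8\pi$ realize equality.

Given $\phi\in C_c^\infty(\om)$, rearrange $\phi_+$ and $\phi_-$, with respect to $W\,dx$, about the two poles of $\mathbb S$. The rearrangements have disjoint supports. Let $\phi^*$ be their difference. By the P\'olya--Szeg\H o argument, and since the first nonzero eigenvalue of $\mathbb S$ is $1$,
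\[
\ino|\nabla\phi|^2\ge\int_{\mathbb S}|\nabla\phi^*|^2\ge\min_c\int_{\mathbb S}(\phi^*-c)^2\ge\min_c\ino W(\phi-c)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
\emph{Part 1.} Let $\lm\le\frac{4\pi A}{p+1}$, and use Lemma \ref{level} with $\theta=\frac12$. By \eqref{lev}, the quotient $\frac m{(2-m)\mu}$ is nonincreasing in $t$. It equals $1$ at $t=\al$, so $m\le\frac{2\mu}{1+\mu}$. Hence the integral of $\rho$ over any set of measure $s$ is at most $\frac{2s}{1+s}$. The same bound holds for $U$, because $U\le\rho^{1-1/p}\le\frac1p+(1-\frac1p)\rho$ and $s\le\frac{2s}{1+s}$.

For $\phi\in H^1_0(\om)$, let $\phi^\sharp$ be the Schwarz rearrangement of $|\phi|$ on the disk $\om^\sharp$ of area one. By the layer cake formula,
\[
\ino U\phi^2\le\int_{\om^\sharp}\frac{2(\phi^\sharp)^2}{(1+\pi|x|^2)^2}\le\frac1{4\pi}\int_{\om^\sharp}|\nabla\phi^\sharp|^2\le\frac{\E(\phi)}{4\pi A}.
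\]
The middle inequality holds because $\frac{1-\pi|x|^2}{1+\pi|x|^2}$ is a positive Dirichlet eigenfunction for this weight, with eigenvalue $4\pi$. Thus $\kappa(pU)\ge4\pi A/p>\lm$.

\smallskip
\emph{Part 2.} Let $\lm\le\frac{8\pi}{p+3}$ and $\theta=\frac{p+1}{p+3}$. The function $Z(t)=-\log(1-\theta m(t))$ decreases on $[\al,L]$ from $Z_1=\log\frac{p+3}2$ to $0$. Choose $s\in[\al,L]$ with $Z(s)=\min(1,Z_1)$. Set $T=\log(s/v)$, $\omega=e^{-T}-1+T\ge0$, and
\[
W=\lm p\,s^{p-1}e^{(p-1)(v/s-1)}=\lm p\,v^{p-1}e^{(p-1)\omega}\ge\lm V .
\]
This function equals its minimum on $\partial\om$. Maximizing over $v/s$, we find
\[
\frac{-\Delta\log W}W=\frac{p-1}p\Big(\frac vs\Big)^pe^{-(p-1)(v/s-1)}\le\frac1e\Big(\frac p{p-1}\Big)^{p-1}<1 .
\]
If we show that $\ino W<8\pi$, Lemma \ref{bol} will give $\kappa(V)>\lm$, as required.

Write $Z$ for $Z(v(x))$. Under the probability measure $\rho\,dx$, the function $m(v(x))$ is uniformly distributed on $[0,1]$. So $Z$ has density $e^{-z}/\theta$ on $[0,Z_1]$. By \eqref{lev}, $|T|\le\frac2{p+1}|Z-1|$, and therefore
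\[
pT^2\le y:=\frac{4p}{(p+1)^2}(Z-1)^2 .
\]
Where $Z\le1$, we have $|T|\le1$ and $y\le1$. Thus $\omega\le(e-2)T^2$, and by convexity
\[
e^{p\omega}-1\le(e^{e-2}-1)\,y\le1.06\,y .
\]
Where $Z>1$, we have $T\ge0$, so $\omega\le T^2/2$. Also $(Z-1)^2\le4e^{Z-3}\le\frac{p+3}{10}$, so $y\le\frac{2p(p+3)}{5(p+1)^2}\le\frac12$. Hence
\[
e^{p\omega}-1\le2(e^{1/4}-1)\,y\le0.57\,y .
\]
The integrals of $(z-1)^2e^{-z}$ over $(0,1)$ and $(1,\infty)$ are $1-\frac2e$ and $\frac2e$, and $1.06\,(1-\frac2e)+0.57\cdot\frac2e<\frac34$. We conclude that
\[
\ino\rho\,(e^{p\omega}-1)\le\frac3{4\theta}\,\frac{4p}{(p+1)^2}=\frac{3p(p+3)}{(p+1)^3}.
\]
By H\"older's inequality and concavity,
\begin{align*}
\ino W\le\lm p\Big(\ino\rho\,e^{p\omega}\Big)^{\frac{p-1}p}&\le\lm\Big(p+\frac{3(p-1)p(p+3)}{(p+1)^3}\Big)\\
&<\lm(p+3)\le8\pi .
\end{align*}

\smallskip
\emph{Part 3.} Let $\om$ be an annulus and $\beta>8\pi$. Suppose that $\lm=\beta/p<\lm_*$ along a sequence $p\to\infty$. By uniqueness, the minimizer $\psi$ of Lemma \ref{var} is radial, so $\|\psi\|_\infty^2\le C\E(\psi)$ with $C=C(\om)$. Taking $\al=1-\lm\|\psi\|_\infty$ in \eqref{J} gives $\min J\ge\frac p{p+1}-C\lm$.

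On the other hand, let $\rho_0=\chi_B/|B|$, where $B$ is a small disk centered at a fixed point of $\om$. Young's inequality gives $\frac{z_+^{p+1}}{p+1}\ge\rho_0z-\frac p{p+1}\rho_0^{1+1/p}$. Hence
\[
J(G\rho_0)\le\frac p{p+1}|B|^{-1/p}-\frac\lm2\ino\rho_0G\rho_0,\qquad\ino\rho_0G\rho_0\ge\frac1{4\pi}\log\frac1{|B|}-C .
\]
We compare the two bounds for $J$, multiply by $p$ and let $p\to\infty$. This gives $(\frac\beta{8\pi}-1)\log\frac1{|B|}\le C\beta$, which fails for small $B$. So $\limsup p\lm_*\le8\pi$, and part 2 gives the lower bound.
\end{proof}

\section*{Appendix}

Let $N\ge2$, $p\in(1,p_N)$ and $g=z_+^p$. Let $\om$ be the ball of measure one centered at the origin, and let $\om^\pm=\om\cap\{\pm x_1>0\}$. We construct operators $\D_j$ with
\[
\liminf_{j\to\infty}\widehat\Lambda\ge2,\qquad\limsup_{j\to\infty}\lm_*(g)\le2/p .
\]
Since $\lm_u\le\lm_*(g)$, this proves the last assertion of part 1 of Theorem \ref{main}.

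Let $q=\frac{2p}{2p-1}$ and $G_0f=\sum_\pm\chi_{\om^\pm}\int_{\om^\pm}f$. We first find $\D_j$, invariant under $x_1\mapsto-x_1$, whose Green operators satisfy
\[
\eps_j=\|G_j-G_0\|_{L^q\to L^{2p}}\to0 .
\]
Take a smooth convex body $\{r\le1\}\subset\om^+$, where $r$ is its gauge function about an interior point, and a shell $\Sigma=\{1-\tau\le r\le1\}$. Let $b\ge0$ be a smooth symmetric matrix field, invariant under the reflection. We require its kernel to be $\R\nabla r$ on $\Sigma$, and trivial outside $\Sigma$ and its mirror image. Put $a=a_0\mathrm{Id}+Mb$, with $a_0>0$.

As $M\to\infty$, the forms $\E$ increase to the form $a_0\ino|\nabla\phi|^2$ on $\{\phi\in H^1_0(\om):b\nabla\phi=0\}$. The Green operators converge in norm from $L^q$ to $L^{2p}$, because $H^1_0(\om)$ embeds compactly in $L^{2p}$. In $\om^+$, the limit space consists of the functions of $r$ which are constant for $r\le1-\tau$ and zero for $r\ge1$. Let $y$ be the one which equals $1$ for $r\le1-\tau$ and is proportional to $\int_r^1s^{1-N}ds$ on $\Sigma$. For a suitable $a_0$, the energy of $\Phi(y)$ in $\om^+$ is $\int_0^1\Phi'^2$. So the limit kernel is $\min(y(x),y(x'))$ on $\om^+\times\om^+$, its mirror image on $\om^-\times\om^-$, and zero elsewhere. This kernel tends to that of $G_0$ in $L^{2p}(\om\times\om)$ as $\{r\le1-\tau\}$ exhausts $\om^+$. A diagonal choice gives $\D_j$.

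Let $\ino f=0$ and $\|f\|_q\le1$. Then $|\int_{\om^\pm}f|\le\frac12$, and so for $\phi\in H^1_0(\om)$
\[
\Big(\ino f\phi\Big)^2\le\E(\phi)\ino fG_jf\le\Big(\frac12+\eps_j\Big)\E(\phi).
\]
By duality, $\widehat\Lambda\ge(\frac12+\eps_j)^{-1}$.

Finally, suppose that a fixed $\lm>2/p$ is smaller than $\lm_*(g)$ for infinitely many $j$. The solution is unique, hence even in $x_1$, so $G_0\rho=\frac12$. With $c_j=\al+\lm/2$, H\"older's inequality and $\|v_+\|_p=1$ give
\[
\|v-c_j\|_{2p}\le\lm\eps_j\|v_+^p\|_q\le\lm\eps_j\|v_+\|_{2p}.
\]
Hence $c_j>0$ for large $j$, and $v/c_j\to1$ in $L^{2p}$. The constraint then gives $c_j\to1$. The odd functions $\phi_j=G_j(\operatorname{sign}x_1)$ converge to $\frac12\operatorname{sign}x_1$ in $L^{2p}$. Therefore $\E(\phi_j)\to\frac12$, $\ino V\phi_j=0$ and $\ino V\phi_j^2\to\frac p4$. So $\limsup\kappa(V)\le2/p<\lm$, which contradicts $\sigma_1>0$.

\end{document}
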